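\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Non-equilibrium without flux in a shell model of turbulence:\\ irreversibility at scales larger than the forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three-dimensional turbulence no mean energy flux crosses the scales larger than the forcing, and these scales are often taken to be in equilibrium. Simulations of the Sabra shell model support this view: the energy of a shell looks time-irreversible in the cascade range and reversible at larger scales. We prove that, in the Sabra model with white-noise forcing on two adjacent shells, the energy of every unforced shell is irreversible, on both sides of the forcing. At any positive viscosity its forward and backward histories have mutually singular laws. If the mean energy stays bounded as the viscosity vanishes, the asymmetry remains visible at a fixed resolution. In the inviscid limit the relative entropy between the two directions of time is then positive, and is the same for all the large-scale shells. Finally, the cubic correlation function used in the simulations does not vanish identically at any large-scale shell, except possibly at isolated Reynolds numbers. In this model, equilibrium and cascade can therefore coexist only approximately.
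\end{abstract}
\maketitle

\section{Introduction}

A stationary system is in equilibrium, in the strict sense of detailed balance, when its histories are as probable as their time reverses. A nonzero mean current excludes this symmetry, but a vanishing one does not establish it. The question is more delicate when only part of the system is observed. A scalar stationary Gaussian signal, for instance, is reversible however far from equilibrium its source may be \cite{Weiss,Lucente22}. In practice one looks for correlation functions of the signal that are odd under time reversal \cite{Pomeau,Joss,Xu}.

Turbulence forced at an intermediate scale poses this question sharply. The injected energy goes to small scales, and it has long been conjectured that the larger scales are in equilibrium \cite{FNS,Frisch}. The evidence includes equipartition \cite{Dallas,Gorce} and fluctuation--dissipation relations, found in simulations \cite{ACM} and in a closure theory \cite{Kohler}. Single-time statistics deviate from equilibrium for some forcings \cite{AB19,Ding,Hosking}, and also for a passive scalar \cite{FF,CS}. A recent review \cite{ABFP} distinguishes zero flux from detailed balance, and asks what non-equilibrium behavior would mean in a range of scales with no mean flux.

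Cocciaglia, Cencini and Vulpiani \cite{CCV} tested time reversal directly in the Sabra shell model \cite{Sabra}. In their simulations a cubic asymmetric correlation of the energy of one shell is clearly nonzero in the cascade range, and compatible with zero at scales larger than the forcing. From this and from response functions they inferred that equilibrium and non-equilibrium coexist in the model, while allowing that other properties might deviate. The finding is reviewed in Ref.~\cite{Lucente24}, and the method is applied to another model in Ref.~\cite{CL}. To our knowledge, neither half of it has been proved or disproved.

Here we decide both halves for white-noise forcing, with no closure assumption. The energy of each unforced shell is irreversible at every Reynolds number (Theorem~\ref{th1}). At large scales one might attribute this to the small residual flux caused by viscosity. However, under the usual hypothesis of a dissipative anomaly, the irreversibility survives the inviscid limit, where its relative entropy does not decrease with the distance from the forcing (Theorem~\ref{th2}). Moreover, the correlation function measured in Ref.~\cite{CCV} is nonzero at every large-scale shell, outside a discrete set of Reynolds numbers (Theorem~\ref{th3}).

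The closest rigorous result that we know concerns fully observed diffusions, whose entropy production is infinite when the irreversible drift leaves the range of the noise \cite{DaCosta}. It does not cover a scalar observable or the inviscid limit. Information-thermodynamic bounds for the Sabra model \cite{Tanogami} concern the range that carries a flux. Our main tool, the use of quadratic variations to expose hidden variables, is known in filtering \cite{Crisan} and in the study of degenerately forced fluids \cite{MP}. We combine it with a record of the time parity of each operation, and with a current that persists when the flux is zero.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:tools} develops the tools. The three theorems are stated and proved in Sec.~\ref{sec:results}, and their scope is discussed in Sec.~\ref{sec:concl}. Appendix~\ref{app:unif} gives estimates that are uniform in the viscosity, and App.~\ref{app:anal} proves the analyticity needed for Theorem~\ref{th3}.

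\section{Model\label{sec:model}}

We label the shells by $-L\le n\le N$, with $L\ge4$ and $N\ge5$, and force shells $0$ and $1$. Thus $n<0$ denotes the scales larger than the forcing. With $k_n=2^n$, the complex velocities obey
\begin{gather}
du_n=\left[ik_nQ_n(u)-\nu k_n^2u_n\right]dt+(\delta_{n0}+\delta_{n1})\,dW_n,\label{sabra}\\
Q_n(u)=2u_{n+2}u_{n+1}^*-\tfrac12u_{n+1}u_{n-1}^*+\tfrac14u_{n-1}u_{n-2},\label{Q}
\end{gather}
where $u_n=0$ outside the range of shells. The real and imaginary parts of $W_0,W_1$ are independent standard Wiener processes. In these units each forced shell receives unit mean power, the total input is $\epsilon=2$, and $1/\nu$ is the Reynolds number. The forcing is the only change with respect to Ref.~\cite{CCV}, where the power $\epsilon/2$ is given to each of the two shells deterministically. For $\nu>0$ there is a unique stationary state (see App.~\ref{app:anal}), whose averages we denote by $\langle\cdot\rangle$.

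Write $z\cdot z'=\Re(z^*z')$. The shell energies $e_n=|u_n|^2/2$ satisfy
\begin{equation}
de_n=\left[-\Delta_{n+1}+\tfrac12\Delta_n+\tfrac12\Delta_{n-1}-2\nu k_n^2e_n\right]dt+(\delta_{n0}+\delta_{n1})(dt+u_n\cdot dW_n),\label{energy}
\end{equation}
with $\Delta_m=k_m\Im(u_{m+1}u_m^*u_{m-1}^*)$. The flux through shell $m$ is $\Pi_m=\Delta_{m+1}+\frac12\Delta_m$. For $m<0$, $\nu=0$ and finite $L$ it equals $-\sum_{n\le m}\dot e_n$, so that its time average vanishes in a stationary state.

To discuss the limit $\nu\to0$ we use the weighted energy
\begin{equation}
\cE=\sum_n\min(1,k_n^2)\,e_n\le\sum_ne_n .
\end{equation}
The mean dissipation is fixed, so the dissipative anomaly \cite{Frisch} is the statement that the mean energy stays bounded as $\nu\to0$. We shall only need $\langle\cE\rangle\le K$, which also allows equipartition over arbitrarily many large shells. An \emph{inviscid state} is a limit in law, shell by shell, of stationary solutions with $\nu\to0$ and $\langle\cE\rangle\le K$. Both $L$ and $N$ may diverge along the sequence. Every such sequence has a convergent subsequence, and the limit is a stationary solution of Eq.~\eqref{sabra} with $\nu=0$ (App.~\ref{app:unif}).

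One observation lets us treat both sides of the forcing together. Set $u'_n=u_{1-n}$ for even $n$ and $u_n'=u_{1-n}^*$ for odd $n$. This \emph{reflection} exchanges the two forced shells, and exchanges large with small scales. The equation for $u_n'$ contains the same three monomials as Eq.~\eqref{Q}, with other nonzero real coefficients, and a damping rate that is a positive multiple of $\nu$. The algebra in Secs.~\ref{sec:tools}, \ref{sec:visc} and \ref{sec:noflux} needs only these properties, so we write it out for $n<0$.

\section{Probing irreversibility through the energy of one shell\label{sec:tools}}

\subsection{Measures of time asymmetry}

Fix any $T>0$, give $C[0,T]$ the supremum norm, and let $(\Theta y)(t)=y(T-t)$. Let $P_n$ be the law of the history $e_n\in C[0,T]$, and $\tilde P_n$ the law of $\Theta e_n$. Energies are even under velocity reversal, so equilibrium requires $P_n=\tilde P_n$. The test used in Ref.~\cite{CCV} is, up to normalization,
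\begin{equation}
\Psi_n(\tau)=\langle e_n^2(0)\,e_n(\tau)\rangle-\langle e_n(0)\,e_n^2(\tau)\rangle .
\end{equation}

We also compare the full laws. The total variation distance $\sup_S|P_n(S)-\tilde P_n(S)|$ and the relative entropy \cite{Roldan} measure the asymmetry available to an ideal observer. The L\'evy--Prokhorov distance $d$, which metrizes weak convergence and is at most the total variation distance, measures it at finite resolution. Indeed, $d(P_n,\tilde P_n)>\delta$ implies that some set $S$ of histories has $P_n(S)>\tilde P_n(S^\delta)+\delta$, where $S^\delta$ is its $\delta$-neighborhood.

\subsection{Quantities that can be read from a signal}

Consider a continuous solution of Eq.~\eqref{sabra}, with $\nu\ge0$ and finitely or infinitely many shells. We identify a polynomial in the $u_j,u_j^*$ with its history along the solution, and call it \emph{regular} if almost surely it vanishes on no time interval. By continuity, products of regular polynomials are regular. For a real polynomial $F$ let $\nabla_jF=\partial F/\partial\Re u_j+i\,\partial F/\partial\Im u_j$. By It\^o's formula the covariation of $F$ and $G$ has density
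\begin{equation}
\Gamma(F,G)=\nabla_0F\cdot\nabla_0G+\nabla_1F\cdot\nabla_1G .
\end{equation}

We say that $F$ is \emph{readable} from $e_n$ if there is a Borel map $\cR$ of $C[0,T]$ into itself with
\begin{equation}
F=\cR(e_n)\ \text{almost surely},\qquad \cR\Theta=\pm\Theta\cR\ \text{on all of }C[0,T].\label{read}
\end{equation}
The reading is \emph{even} or \emph{odd} according to the sign. This parity is a property of the map $\cR$. Constants and $e_n$ itself have even readings, and further readings come from four rules.
\begin{enumerate}
\item Linear combinations of quantities of equal parity are readable. So are products, and parities multiply.
\item The time derivative of a readable $C^1$ quantity is readable, with the opposite parity.
\item If $F$ and $G$ are readable, so is $\Gamma(F,G)$, and parities multiply.
\item If $F$ and $FG$ are readable and $F$ is regular, then $G$ is readable, and parities multiply.
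\end{enumerate}
For rule 3, form the partial sums of products of increments on the dyadic partitions of $[0,T]$, which are invariant under $\Theta$, and interpolate linearly. Along a fixed subsequence they converge uniformly, almost surely, and the derivative of the limit is $\Gamma(F,G)$. For rule 4, divide on the dense set where $F\neq0$ and extend by continuity. This operation is Borel by the Lusin--Souslin theorem, since it inverts the continuous map $(y,z)\mapsto(y,yz)$ on a Borel set where that map is injective. Whenever an operation is undefined we return the zero path, which preserves the symmetry in Eq.~\eqref{read}.

\subsection{From a distant shell to the edge of the forcing}

A polynomial has \emph{height} $m$ if it involves only shells $j\le m$. If $F$ is real and has height $m<0$, it is $C^1$ in time and $\dot F$ has height $m+2$. The variable $u_{m+2}$ enters $\dot F$ only through the first term of $Q_m$. Hence
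\begin{equation}
|\nabla_{m+2}\dot F|=2k_m|u_{m+1}|\,|\nabla_mF| .\label{chain}
\end{equation}

\begin{lemma}\label{l:reg}
Every $u_m$ with $-L\le m\le1$ is regular. A real polynomial $F$ of height $m<0$ is regular if $\nabla_mF$ is.
\end{lemma}
\begin{proof}
The variables $u_0,u_1$ are regular because their quadratic variations increase strictly. Suppose that $F$ vanishes on an interval, and differentiate until the height is $0$ or $1$. The resulting polynomial $h$ vanishes on the interval, and so does $\Gamma(h,h)$. By Eq.~\eqref{chain}, the product $(\nabla_mF)\,u_{m+1}u_{m+3}\cdots$, taken over indices $\le0$, vanishes there too. Descending induction on $m$ with $F=\Re u_m$ gives the first claim, and the second follows.
\end{proof}

\begin{lemma}\label{l:edge}
Let $G,G'$ be readable and of height $-1$, with $\nabla_{-1}G$ regular. Then $\nabla_{-1}G\cdot\nabla_{-1}G'$ is readable with the parity of $GG'$. The polynomial $H$ obtained by setting $u_0=0$ in $\dot G$ has height $-1$, and is readable with the parity of $\dot G$.
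\end{lemma}
\begin{proof}
By Eq.~\eqref{sabra},
\[
h=\dot G=u_0\cdot z+H,\qquad z=Au_1+B,\qquad A=i(\nabla_{-1}G)^*,
\]
where $A,B,H$ have height $-1$. Use primes for the same quantities built from $G'$. Since $\nabla_0h=z$ and $\nabla_1h=A^*u_0$, we have
\[
p=\Gamma(h,h')=z\cdot z'+(A\cdot A')|u_0|^2,\qquad q=\Gamma(h,h)=|z|^2+|A|^2|u_0|^2 .
\]
Then $\nabla_0p=2(A\cdot A')u_0$ and $\nabla_1p=A^*z'+A'^*z$, and likewise for $q$. Substitution gives
\begin{equation}
\Gamma(q,q)=4|A|^2q,\qquad \Gamma(q,h)=4|A|^2(h-H),\qquad \Gamma(q,p)=2|A|^2p+2(A\cdot A')\,q .
\end{equation}
Both $|A|^2$ and $q\ge|A|^2|u_0|^2$ are regular. By rule 4 the three identities yield in turn $|A|^2$, $H$ and $A\cdot A'=\nabla_{-1}G\cdot\nabla_{-1}G'$, with the stated parities.
\end{proof}

\begin{lemma}\label{l:grad}
Let $F$ be readable and of height $m<0$, with $\nabla_mF$ regular. Then $|\nabla_mF|^2\,e_{m+1}e_{m+3}\cdots$, where the product runs over negative indices only, has an even reading.
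\end{lemma}
\begin{proof}
If $m$ is even, differentiate $F$ until a polynomial $h$ of height $0$ is reached, and take $\Gamma(h,h)=|\nabla_0h|^2$. If $m$ is odd, stop at a polynomial $G$ of height $-1$, and read $|\nabla_{-1}G|^2$ by Lemma~\ref{l:edge}. In both cases Eq.~\eqref{chain} shows that the result is a positive multiple of the stated product.
\end{proof}

\begin{lemma}\label{l:em1}
For every $n<0$, the energy $e_{-1}$ has an even reading from $e_n$.
\end{lemma}
\begin{proof}
Let $n\le-2$. Lemma~\ref{l:grad} gives $e_ne_{n+1}e_{n+3}\cdots$. This has the form $Me_m$, with $m=-1$ or $-2$ and $M$ a monomial in the energies of shells $j<m$. If $m=-2$, a second application gives $M^2e_{-2}e_{-1}$, so we may assume $m=-1$. Applying the lemma to $Me_{-1}$ gives $M^2e_{-1}$. Division yields $M$, and then $e_{-1}$. All these readings are even.
\end{proof}

\section{Results\label{sec:results}}

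\subsection{Irreversibility at finite viscosity\label{sec:visc}}

\begin{theorem}\label{th1}
For every $\nu>0$, every $T>0$ and every shell $n\ne0,1$, the laws $P_n$ and $\tilde P_n$ are mutually singular.
\end{theorem}
\begin{proof}
By reflection let $n<0$. Lemma~\ref{l:em1} gives an even reading of $G=e_{-1}$. By Lemma~\ref{l:edge} and Eq.~\eqref{energy},
\begin{equation}
H=\tfrac12\Delta_{-2}-\tfrac12\nu e_{-1}\label{H}
\end{equation}
has an odd reading. Apply Lemma~\ref{l:edge} again, with $G'=H$. Since $\Delta_{-2}$ is linear in $u_{-1}$ while $e_{-1}$ is quadratic, we get an odd reading of
\begin{equation}
u_{-1}\cdot\nabla_{-1}H=\tfrac12\Delta_{-2}-\nu e_{-1}.
\end{equation}
Subtracting and dividing by $e_{-1}$ gives an \emph{odd} reading $\cR$ of the constant $\nu$. Therefore $\cR=\nu$ almost surely under $P_n$, while $\cR=-\nu$ almost surely under $\tilde P_n$.
\end{proof}

An arbitrarily short record of one shell thus determines the viscosity, and the reversed record gives it the wrong sign. The proof does not use stationarity, the finiteness of $L$ and $N$, or the drift of the forced shells. It therefore also covers the forcing of Ref.~\cite{CCV} when an arbitrarily weak white noise, of equal intensity on the two forced shells, is added to it.

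\subsection{Irreversibility without flux\label{sec:noflux}}

Theorem~\ref{th1} leaves open the possibility that $P_n$ and $\tilde P_n$ approach a common reversible law as $\nu\to0$. The equilibrium conjecture suggests that they do for $n<0$. The next result excludes this.

\begin{theorem}\label{th2}
Fix $K,T>0$.

(i) For every $n\neq0,1$ there is $c_n=c_n(K,T)>0$ such that
\begin{equation}
d(P_n,\tilde P_n)\ge c_n
\end{equation}
in every stationary state with $0<\nu\le1$ and $\langle\cE\rangle\le K$, for any truncation that contains shell $n$.

(ii) In every inviscid state, the total variation distance between $P_n$ and $\tilde P_n$ is the same for all shells $n<0$, and is at least $c_{-1}$. Their relative entropy is also the same for all $n<0$, and lies in $[2c_{-1}^2,\infty]$. The same holds for the shells $n>1$, with $c_2$ in place of $c_{-1}$.
\end{theorem}

We first show that at $\nu=0$ one large-scale shell determines the energies of the forced shells. We then exhibit a nonzero current in those variables.

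\subsubsection{Reading the forced shells}

\begin{lemma}\label{l:all}
Let $\nu=0$. From $e_{-1}$, every $e_m$ with $m\le1$ has an even reading, and $\Delta_{-1}$ has an odd one.
\end{lemma}
\begin{proof}
By Eq.~\eqref{H}, $\Delta_{-2}$ has an odd reading. Lemma~\ref{l:grad} applied to $\Delta_{-2}$ gives $e_{-2}e_{-3}$, and applied to this product it gives $e_{-3}^2e_{-2}e_{-1}$. Division yields even readings of $e_{-3}$ and $e_{-2}$.

Next, $h=\dot e_{-1}+\frac12\dot e_{-2}$ equals $-\Delta_0$ plus a polynomial of height $-1$. Hence, with $\rho=e_0+e_1$,
\[
\Gamma(h,h)=4e_{-1}\rho,\qquad \Gamma(\rho,\dot e_{-2})=-\Delta_{-1}.
\]
This gives $\rho$ (even) and $\Delta_{-1}$ (odd).

Suppose that the $e_j$ (even) and $\Delta_j$ (odd) have been read for $m\le j\le-1$, where $-L<m\le-2$. Since $|\nabla_{m+1}\Delta_m|^2=4k_m^2e_me_{m-1}$, Lemma~\ref{l:grad} and division give $e_{m-1}$. Equation~\eqref{energy} gives $\Delta_{m-1}=2\dot e_m+2\Delta_{m+1}-\Delta_m$. By induction all the $e_m$ and $\Delta_m$ with $m<0$ are read, with these parities.

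It remains to split $\rho$. The readable polynomials $g_1=\dot e_{-2}$ and $g_2=\dot\Delta_{-3}$ have height $0$, with
\[
b_1=\nabla_0g_1=-2ik_{-2}\,u_{-1}u_{-2},\qquad b_2=\nabla_0g_2=2k_{-2}k_{-3}\,u_{-1}u_{-3}u_{-4}.
\]
We can read $\Gamma_{ij}=\Gamma(g_i,g_j)=b_i\cdot b_j$ and $p_i=\Gamma(\rho,g_i)=u_0\cdot b_i$. Three vectors in a plane have zero Gram determinant, so
\[
(\Gamma_{11}\Gamma_{22}-\Gamma_{12}^2)\,|u_0|^2=\Gamma_{22}p_1^2-2\Gamma_{12}p_1p_2+\Gamma_{11}p_2^2 .
\]
The right side and the factor in parentheses are even. That factor is a positive multiple of $e_{-1}^2[\Re(u_{-2}^*u_{-3}u_{-4})]^2$, which is regular by Lemma~\ref{l:reg}. Thus $e_0$ and $e_1=\rho-e_0$ have even readings.
\end{proof}

\subsubsection{A current that survives the inviscid limit}

At $\nu=0$ the energy balance of shell $0$ is
\begin{equation}
de_0-\tfrac12\Delta_{-1}\,dt=(1-\Xi)\,dt+u_0\cdot dW_0,\qquad \Xi=\Delta_1-\tfrac12\Delta_0 .\label{bal0}
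\end{equation}
The only term that involves the cascade range is contained in $\Xi$, which vanishes when shell $1$ is empty:
\begin{equation}
|\Xi|\le2\sqrt{e_0e_1}\,Z,\qquad Z=2|u_2|+\tfrac12|u_{-1}| .\label{gate}
\end{equation}
Note that $Z^2$ is at most a constant times $\cE$. Shell $1$ is also nearly empty often enough. In App.~\ref{app:unif} we prove that, for some $c=c(K)>0$,
\begin{equation}
\mathrm{Prob}(e_0\le s_0,\ e_1\le s_1)\ge c\,s_0s_1\qquad(0<s_0,s_1\le\tfrac12).\label{ball}
\end{equation}
After reflection, Eq.~\eqref{gate} holds with other constants in $Z$, and Eq.~\eqref{ball} is unchanged.

For a smooth function $\varphi(e_0,e_1)$ define the Stratonovich current
\begin{equation}
J_\varphi=\int_0^T\varphi\circ de_0-\frac12\int_0^T\varphi\,\Delta_{-1}\,dt .
\end{equation}
The quadratic variation of $e_0$ has density $2e_0$, and its covariation with $e_1$ is zero. Equation~\eqref{bal0} therefore gives
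\begin{equation}
J_\varphi=\int_0^T\left[\partial_{e_0}(e_0\varphi)-\varphi\,\Xi\right]dt+\int_0^T\varphi\,u_0\cdot dW_0 .\label{J}
\end{equation}

\begin{lemma}\label{l:cur}
In every inviscid state there is a $\varphi$ for which $J_\varphi$ is integrable and $\langle J_\varphi\rangle>0$.
\end{lemma}
\begin{proof}
For $\eta>0$ put
\[
x=1+e_0,\qquad y=\eta+e_1,\qquad \ell=1+\ln\Big(1+\frac1{xy}\Big),\qquad \varphi=\frac1{xy\ell}.
\]
Then
\[
\partial_{e_0}(e_0\varphi)=\frac1{x^2y\ell}+\frac{e_0}{x^2y\ell^2(1+xy)},\qquad
|\varphi\,\Xi|\le e_0e_1\varphi^2+Z^2\le\frac{e_0}{x^2y\ell^2}+Z^2 .
\]
For fixed $\eta$ these fractions and $\varphi|u_0|$ are bounded. So $J_\varphi$ is integrable, and the last term of Eq.~\eqref{J} has zero mean. Moreover,
\[
\frac{e_0}{x^2y\ell^2}-\frac{e_0}{x^2y\ell^2(1+xy)}=\frac{e_0}{x\ell^2(1+xy)}\le1 .
\]
By stationarity,
\begin{equation}
\frac{\langle J_\varphi\rangle}{T}\ge\Big\langle\frac1{x^2y\ell}\Big\rangle-1-\langle Z^2\rangle .\label{Jlow}
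\end{equation}
The function $\psi(s)=1/[s+s\ln(1+1/s)]$ is decreasing, and $1/(x^2y\ell)\ge\frac49\psi(\eta+e_1)$ when $e_0\le\frac12$. Applying Eq.~\eqref{ball} to the level sets of $\psi$, we obtain
\[
\Big\langle\frac1{x^2y\ell}\Big\rangle\ge\frac{2c}9\int_0^{1/2}\psi(\eta+s)\,ds .
\]
The integral diverges as $\eta\to0$, so the right side of Eq.~\eqref{Jlow} is positive for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By reflection let $n<0$. Suppose that $P_n=\tilde P_n$ in some inviscid state. By Lemmas~\ref{l:em1} and \ref{l:all}, the triple $(e_0,e_1,\Delta_{-1})$ then has the same law as $(\Theta e_0,\Theta e_1,-\Theta\Delta_{-1})$. This transformation changes the sign of the dyadic trapezoidal sums that converge in probability to $J_\varphi$. Hence $J_\varphi$ has a symmetric law, contrary to Lemma~\ref{l:cur}. So $P_n\ne\tilde P_n$ in every inviscid state.

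If (i) failed, there would be a sequence of states with $\nu\le1$, $\langle\cE\rangle\le K$ and $d(P_n,\tilde P_n)\to0$. By App.~\ref{app:unif}, a subsequence converges to a stationary solution with some $\nu\in[0,1]$, for which $P_n=\tilde P_n$. We have just excluded $\nu=0$, and the proof of Theorem~\ref{th1} excludes $\nu>0$.

For (ii), an even reading of $e_m$ from $e_n$ maps $P_n$ to $P_m$ and $\tilde P_n$ to $\tilde P_m$. Neither total variation nor relative entropy can increase under such a map. Lemmas~\ref{l:em1} and \ref{l:all} provide even readings in both directions between $e_n$ and $e_{-1}$, so both quantities are independent of $n$. The bound (i) for $n=-1$ passes to the limit, and Pinsker's inequality gives the bound on the entropy.
\end{proof}

With one more moment the current takes a universal value. Assume that $\langle\cE^2\rangle<\infty$ in the inviscid state. Let $\varphi=\chi(e_1/s)$, where $\chi$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes beyond $2$. By Eq.~\eqref{gate} and the Cauchy--Schwarz inequality,
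\[
|\langle\varphi\,\Xi\rangle|\le\sqrt{8s}\,\langle\varphi\rangle^{1/2}\langle e_0Z^2\,\mathbf 1_{0<e_1\le2s}\rangle^{1/2}.
\]
The last factor tends to zero with $s$, while $\langle\varphi\rangle\ge cs/2$. Equation~\eqref{J} then gives the exact law
\begin{equation}
\lim_{s\to0}\frac{\langle J_\varphi\rangle}{T\langle\varphi\rangle}=1=\frac\epsilon2 .\label{law}
\end{equation}
This identifies the mechanism. In a thermostat, friction balances the noise in every state. The cascade cannot act in this way, because it drains shell $0$ only through shell $1$. When shell $1$ is nearly empty, the shells $n\le0$ gain energy at the full rate $\epsilon/2$, and they release it at other times. This cycle sends no net flux to the large scales, but it is recorded in the history of each of them.

\subsection{Asymmetric correlations at scales larger than the forcing scale\label{sec:psi}}

An irreversible signal could still have $\Psi_n\equiv0$. At large scales this can happen only at exceptional Reynolds numbers.

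\begin{theorem}\label{th3}
Fix finite $L,N$ and a shell $n<0$. For every $\nu_0>0$ there are at most finitely many $\nu\ge\nu_0$ for which $\Psi_n$ vanishes identically.
\end{theorem}

\begin{proof}
The rescaled field $w(t)=u(t/\nu)/\nu$ obeys
\begin{equation}
dw_m=[ik_mQ_m(w)-k_m^2w_m]\,dt+\lambda(\delta_{m0}+\delta_{m1})\,dW_m,\qquad\lambda=\nu^{-3/2},\label{resc}
\end{equation}
with new standard Wiener processes. Let $\Psi^\lambda$ be the asymmetric correlation of $|w_n|^2$. By App.~\ref{app:anal}, its Laplace transform $\hat\Psi^\lambda(z)$ is real-analytic in $\lambda\in(0,\infty)$ for each $z>z_0=\sum_mk_m^2$. It suffices to find one such $z$ with $\hat\Psi^\lambda(z)\ne0$ for all small $\lambda$. The function then has finitely many zeros in each interval $(0,\lambda_0]$.

\emph{The limit $\lambda\to0$.} Here $O(\lambda^j)$ refers to every $L^p$ norm, $p<\infty$, in the stationary state. It\^o's formula for $|w|^{2p}$ and energy conservation give $w=O(\lambda)$. Duhamel's formula gives $w_j=\lambda v_j+O(\lambda^2)$ for $j=0,1$, where the $v_j$ are independent circular complex Gaussian processes with
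\[
\langle v_j(t)v_j^*(s)\rangle=k_j^{-2}e^{-k_j^2|t-s|}.
\]
For $m<0$ it gives $w_m(t)=ik_m\int_{-\infty}^te^{-k_m^2(t-s)}Q_m(w(s))\,ds$. Assign to $w_m$ the degree $d_m$, where $d_1=d_0=1$ and $d_m=d_{m+1}+d_{m+2}$. The first term of $Q_m$ has degree $d_m$, and the other two have larger degrees. Induction on $j$ shows that $w_m=O(\lambda^{\min(d_m,j)})$ for all $m\le1$, hence $w_m=O(\lambda^{d_m})$. Descending induction on $m$ then gives $w_m=a_m\lambda^{d_m}v_m+O(\lambda^{d_m+1})$, with constants $a_m\neq0$ and
\begin{equation}
v_m(t)=\int_{-\infty}^te^{-k_m^2(t-s)}\,v_{m+2}(s)v_{m+1}^*(s)\,ds\qquad(m<0).\label{tree}
\end{equation}
By H\"older's inequality $(|a_n|\lambda^{d_n})^{-6}\Psi^\lambda$ converges uniformly to the bounded continuous function
\[
\Psi^0(\tau)=\langle|v_n(0)|^4|v_n(\tau)|^2\rangle-\langle|v_n(0)|^2|v_n(\tau)|^4\rangle .
\]
By uniqueness of the Laplace transform, it remains to show that $\Psi^0\not\equiv0$.

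\emph{Cumulants of the source.} Put $\gamma=k_n^2$ and $f=v_{n+2}v_{n+1}^*$. Let $\kappa$ be a joint cumulant of copies of $f$ and $f^*$ at given times. Expand each copy into a tree by Eq.~\eqref{tree} and apply Wick's theorem, as in Wyld's expansion \cite{Wyld}. Then $\kappa$ is a finite sum over connected diagrams. The copies are the external vertices, and the times of the other vertices are integrated over. Each line belongs to a shell $m>n$, and its weight lies between $0$ and $e^{-k_m^2|t-t'|}$. In particular $\kappa\ge0$.

Give $v_m$ a charge $\xi_m\in\mathbb Z^2$ and $v_m^*$ the opposite charge, where $\xi_0,\xi_1$ form a basis and $\xi_m=\xi_{m+2}-\xi_{m+1}$. Any two consecutive charges form a basis. Charge is conserved at internal vertices, and each external vertex absorbs $\pm\xi_n$.

Cut a diagram at a time between its earliest and latest vertices. At least one line is cut, and the total charge crossing the cut is a multiple of $\xi_n$. The cut therefore cannot consist of a single line of shell $n+1$. It contains either two lines or a line of a shell $m\ge n+2$, so the rates $k_m^2$ of the cut lines add up to at least $8\gamma$. The integrand is thus at most $e^{-8\gamma D'}$, where $D'$ is the time span of all the vertices. Using a factor $e^{-\gamma D'}$ to integrate over the internal times, we get
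\begin{equation}
0\le\kappa\le Ce^{-7\gamma D},\label{kappa}
\end{equation}
where $D$ is the time span of the external vertices.

\emph{Large time lags.} Consider a joint cumulant of factors $v_n$ or $v_n^*$, with at least one factor at time $0$ and $r$ factors at time $\tau>0$, where $1\le r\le4$. It equals
\[
e^{-r\gamma\tau}\int_{s_i<0,\ s_j'<\tau}e^{\gamma\sum_is_i+\gamma\sum_js_j'}\,\kappa(s,s')\,ds\,ds' .
\]
If $S=\max_js_j'>0$, then $D\ge S$, and by Eq.~\eqref{kappa} the integrand is at most $Ce^{(r-6)\gamma S}e^{-\gamma D}$. Removing the constraints $s_j'<\tau$ therefore changes the integral by $O(e^{(r-6)\gamma\tau})$. The cumulant is
\[
b\,e^{-r\gamma\tau}+O(e^{-6\gamma\tau}),\qquad b\ge0,
\]
with $b>0$ if $\kappa>0$. Cumulants whose factors are all at one time are nonnegative constants.

Now expand the two moments in $\Psi^0$ into cumulants. Up to $O(e^{-6\gamma\tau})$, the first is a polynomial of degree at most $2$ in $e^{-\gamma\tau}$. The second is a polynomial of degree at most $4$, whose quartic coefficient is at least the constant $b$ of the sixth-order cumulant.

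That constant is positive. To see this, place three copies of $f$ and three of $f^*$ alternately on a ring. Contract the tree of $v_{n+2}$ in each $f$, leaf by leaf, with its conjugate in the next $f^*$. Contract the tree of $v_{n+1}$ in each $f^*$ with its conjugate in the next $f$. This is a connected diagram of positive weight. The expansion of $\Psi^0$ thus contains $e^{-4\gamma\tau}$ with a strictly negative coefficient, and $\Psi^0\not\equiv0$.
\end{proof}

\section{Conclusions\label{sec:concl}}

For the randomly forced Sabra model we have proved the irreversibility of single shells in the cascade range, which Ref.~\cite{CCV} observed numerically, and shown that it extends to every shell at scales larger than the forcing. Theorems~\ref{th1} and \ref{th3} need no hypothesis on the turbulent state. Theorem~\ref{th2} holds in every state with $\langle\cE\rangle\le K$. Its application as $\nu\to0$ relies on the dissipative anomaly, which we have not proved. Under that hypothesis the large scales are a concrete example of the situation asked about in Ref.~\cite{ABFP}: they carry no mean flux and yet violate detailed balance. The interactions are strictly local, so the nonlocal triads of the Navier--Stokes equation are not needed for such a violation.

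These results do not conflict with the data of Ref.~\cite{CCV}. The constants $c_n$ are not explicit, and they and $\Psi_n$ may decrease quickly as $n\to-\infty$. Theorem~\ref{th2}(ii) shows that, in the inviscid limit, such a decrease is a matter of resolution. A distant shell holds as much information about the direction of time as a near one, although our procedure needs more derivatives to extract it. Equilibrium may well remain an accurate approximation for low-order statistics.

Our proofs need noise in the forcing. They do not cover a purely deterministic force, or the energy of one forced shell taken alone. It remains open how fast $\Psi_n$ decays with the distance from the forcing, and whether an analogue of Eq.~\eqref{law} holds for the Navier--Stokes equation. That law involves only the first few shells around the forcing, and could be tested directly in simulations.

\appendix

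\section{Estimates uniform in the viscosity\label{app:unif}}

Consider stationary solutions with $0<\nu\le1$ and $\langle\cE\rangle\le K$, where we may take $K\ge1$. No constant below depends on $\nu$, $L$ or $N$.

Let $\cE'=\cE-e_0-e_1$. By Eq.~\eqref{energy}, the coefficient of $\Delta_m$ in the drift of $\cE$ or $\cE'$ is zero for $m\ge3$, and is at most $C4^m$ in modulus for $m\le2$. For $m\le2$ we also have $k_m|u_{m+1}|\le C\cE^{1/2}$, so that
\[
\sum_{m\le2}4^m|\Delta_m|\le C\cE^{1/2}\sum_{m\le2}4^m(e_m+e_{m-1})\le C\cE^{3/2}.
\]
Dropping the viscous terms, we obtain
\begin{equation}
\dot\cE'\le C\cE^{3/2},\qquad d\cE\le(C\cE^{3/2}+2)\,dt+u_0\cdot dW_0+u_1\cdot dW_1 .\label{growth}
\end{equation}

\emph{Compactness.} By It\^o's formula, $Y=\sqrt{1+\cE}$ satisfies $dY\le C(1+\cE)\,dt+dM$, where the martingale $M$ has quadratic variation at most $t$. Doob's inequality gives $\langle\sup_{[0,T]}Y\rangle\le C(K,T)$ for every $T$. The drift of $u_n$ is bounded by $C_nY^2$. By the Arzel\`a--Ascoli theorem, the laws of $(W_0,W_1,(u_n)_n)$ are tight in the product of the spaces of continuous paths.

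Along a subsequence these laws converge, $\nu$ converges, and each of $L,N$ is constant or diverges. Each equation in \eqref{sabra}, in integral form, is a continuous relation between finitely many paths, and so holds in the limit. Stationarity passes to the limit, as does the independence of the noise increments from the past. Fatou's lemma preserves $\langle\cE\rangle\le K$.

\emph{Proof of Eq.~\eqref{ball}.} With probability at least $1/2$ we have $\cE(0)\le2K$, and then $|u_0(0)|,|u_1(0)|\le2\sqrt K$. Condition on such an initial state. Let $\sigma$ be the first time at which $|u_0|$ or $|u_1|$ reaches $R=2\sqrt K+2$. Before $\sigma$, Eq.~\eqref{growth} gives $\dot\cE'\le C(\cE'+R^2)^{3/2}$. Hence there is $t_0(K)>0$ such that $\cE'\le2K+1$ up to time $\min(t_0,\sigma)$.

Let $\beta$ be the drift of $(u_0,u_1)$ before $\sigma$, and zero afterwards. On $[0,t_0]$ it is bounded by a constant depending only on $K$. By Girsanov's theorem, $B_t=(W_0,W_1)(t)+\int_0^t\beta\,ds$ is a Wiener process under a measure $\mathbb Q$ with
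\[
\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(\int_0^{t_0}\beta\cdot dB-\frac12\int_0^{t_0}|\beta|^2dt\Big).
\]
Until $\sigma$ we have $(u_0,u_1)(t)=(u_0,u_1)(0)+B_t$.

Condition $\mathbb Q$ on $B_{t_0}=z$, where $|u_j(0)+z_j|\le1$ for $j=0,1$. Then $B$ is a Brownian bridge. With a probability $p>0$ independent of $z$, it stays within distance $1$ of its mean, which implies $\sigma>t_0$. The drift of the bridge is $(z-B_t)/(t_0-t)$, and the time integral of its modulus has mean at most $C(K)$. The conditional mean of $|\int\beta\cdot dB|$ is therefore at most $C(K)$. By Markov's inequality, with conditional probability at least $p/2$ we have both $\sigma>t_0$ and $d\mathbb P/d\mathbb Q\ge c(K)$.

The Gaussian density of $B_{t_0}$ is bounded below on the set of these $z$. So the law of $(u_0,u_1)(t_0)$ dominates a positive multiple, depending only on $K$, of Lebesgue measure on $\{|u_0|,|u_1|\le1\}$. By stationarity this proves Eq.~\eqref{ball}. The event in that equation is closed, so the bound also holds in every limit state.

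\section{Analyticity in the Reynolds number\label{app:anal}}

Here $L,N$ are finite. Let $X$ be the drift of Eq.~\eqref{resc}, viewed also as a differential operator. It satisfies $\mathrm{div}X=-2z_0$ and $X\cdot w=-\Omega(w)$, where $\Omega=\sum_mk_m^2|w_m|^2$. Let $w_f=(w_0,w_1)$, let $\nabla_f$ be the corresponding gradient, and put $\theta=\lambda^2/2$. The generator is $\cL=X+\theta\nabla_f^2$.

\emph{The stationary state.} We recall the standard argument \cite{EM,Romito}. The double bracket of $X$ with constant fields $\alpha,\beta\in\mathbb C$ along shells $j,j+1$ is a constant field. Its components are $2ik_{j-1}\beta\alpha^*$ along shell $j-1$ and $\frac i4k_{j+2}\alpha\beta$ along shell $j+2$, when these shells exist. Replacing $(\alpha,\beta)$ by $(i\alpha,i\beta)$ reverses only the second component. Starting from the forced shells we thus generate all constant fields, so H\"ormander's bracket condition holds everywhere. The energy balance gives existence of a stationary state. It is unique because the process is strong Feller and the noiseless flow takes every point towards the origin.

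\emph{Function spaces.} Fix $\theta_1>0$, and let $0<\theta<\theta_1$ and $0<\eta\le k_{-L}^2/(4\theta_1)$. Writing densities as $e^{-\eta|w|^2}\phi$ turns the Fokker--Planck operator $\cL^*$ into
\[
\mathcal A_\theta=-X+2z_0-2\eta\Omega+\theta(\nabla_f-2\eta w_f)^2 .
\]
With $\|\cdot\|$ the Lebesgue $L^2$ norm, define the real Hilbert spaces $V$ and $\mathcal D$ by
\[
\|\phi\|_V^2=\|\phi\|^2+\|\,|w|\phi\|^2+\|\nabla_f\phi\|^2,\qquad \mathcal D=\{\phi\in V:X\phi\in V'\},
\]
where $V'$ is the dual of $V$ and $\mathcal D$ has the graph norm. Then $\mathcal A_\theta:\mathcal D\to V'$ is bounded and affine in $\theta$, and $\mathcal A_\theta+X$ is bounded from $V$ to $V'$.

The space $C_c^\infty$ is dense in $\mathcal D$. To see this, first multiply by $\chi_R=\chi(|w|^2/R^2)$, with $\chi$ as in Sec.~\ref{sec:noflux}. The function $X\chi_R$ is bounded uniformly in $R$ and supported in $|w|\ge R$, so $\chi_R\phi\to\phi$ in $\mathcal D$. Then mollify, using Friedrichs' commutator lemma. Integration by parts is therefore valid on $\mathcal D$, and for $z>z_0$ it gives
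\[
(\phi,(z-\mathcal A_\theta)\phi)=(z-z_0)\|\phi\|^2+\theta\|\nabla_f\phi\|^2+\int(2\eta\Omega-4\theta\eta^2|w_f|^2)\phi^2\ge c\|\phi\|_V^2 .
\]
Thus $z-\mathcal A_\theta$ is injective and has closed range. An element of $V$ that annihilates the range solves the adjoint equation. It then lies in $\mathcal D$, and vanishes by the same inequality. So $z-\mathcal A_\theta:\mathcal D\to V'$ is an isomorphism.

H\"ormander's estimate \cite[Sec.~3]{Hormander} states that, under the bracket condition, for each ball there are $s,C>0$ such that
\[
\|\phi\|_{H^s}\le C(\|\phi\|_V+\|X\phi\|_{V'})
\]
for all smooth $\phi$ supported in the ball. Together with the weight $|w|$, it makes the inclusion $\mathcal D\subset L^2$ compact. Hence $\mathcal A_\theta$ is a Fredholm operator of index zero.

\emph{Identification with the process.} Suppose that $q\in L^1$ and $(z-\cL^*)q=0$, with $z>0$. Then $q$ is smooth by hypoellipticity, and Kato's inequality gives $z|q|\le\cL^*|q|$. Testing against $\chi_R$ yields $z\int\chi_R|q|\le C\int_{|w|\ge R}|q|$, so $q=0$. Consequently, for $\rho\in L^1$, the only integrable solution of $(z-\cL^*)q=\rho$ is the Laplace transform of the Markov evolution of $\rho$. In particular, if $\mathcal A_\theta\phi=0$ with $\phi\in\mathcal D$, then $e^{-\eta|w|^2}\phi$ is an invariant signed measure, and hence a multiple of the stationary one.

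\emph{Analyticity.} The mass $\mu(\phi)=\int e^{-\eta|w|^2}\phi$ extends continuously to $V'$ and vanishes on the range of $\mathcal A_\theta$. Choose $\phi_*\in V$ with $\mu(\phi_*)=1$, and set $\mathcal M_\theta\phi=\mathcal A_\theta\phi+\mu(\phi)\phi_*$. If $\mathcal M_\theta\phi=0$, then $\mu(\phi)=0$ and $\mathcal A_\theta\phi=0$, so $\phi=0$. Being injective and of index zero, $\mathcal M_\theta$ is invertible. The stationary density is
\[
p_\theta=e^{-\eta|w|^2}\mathcal M_\theta^{-1}\phi_* .
\]
The inverse of an affine family of isomorphisms is analytic, by the Neumann series. So $p_\theta$ is analytic in $\theta$ with values in $e^{-\eta|w|^2}L^2$.

For polynomials $F,G$ and $z>z_0$ we have
\[
\int_0^\infty e^{-z\tau}\langle F(w(0))\,G(w(\tau))\rangle\,d\tau=\int G\,(z-\cL^*)^{-1}(Fp_\theta)\,dw .
\]
The product $Fp_\theta$ is analytic with values in $e^{-\eta|w|^2/2}L^2$. The resolvent is analytic on that space, by the argument above with $\eta/2$ in place of $\eta$. Integration against $G$ is a bounded functional on it. The right side is therefore analytic on $(0,\theta_1)$. Since $\theta_1$ is arbitrary, $\hat\Psi^\lambda(z)$ is analytic for all $\lambda>0$.

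\begin{thebibliography}{99}
\bibitem{Weiss} G. Weiss, J. Appl. Probab. \textbf{12}, 831 (1975).
\bibitem{Lucente22} D. Lucente, A. Baldassarri, A. Puglisi, A. Vulpiani, and M. Viale, Phys. Rev. Research \textbf{4}, 043103 (2022).
\bibitem{Pomeau} Y. Pomeau, J. Phys. (Paris) \textbf{43}, 859 (1982).
\bibitem{Joss} C. Josserand, M. Le Berre, T. Lehner, and Y. Pomeau, J. Stat. Phys. \textbf{167}, 596 (2017).
\bibitem{Xu} H. Xu \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{111}, 7558 (2014).
\bibitem{FNS} D. Forster, D. R. Nelson, and M. J. Stephen, Phys. Rev. A \textbf{16}, 732 (1977).
\bibitem{Frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N. Kolmogorov} (Cambridge University Press, 1995).
\bibitem{Dallas} V. Dallas, S. Fauve, and A. Alexakis, Phys. Rev. Lett. \textbf{115}, 204501 (2015).
\bibitem{Gorce} J.-B. Gorce and E. Falcon, Phys. Rev. Lett. \textbf{129}, 054501 (2022).
\bibitem{ACM} A. Alexakis, S. Chibbaro, and G. Michel, \emph{Fluctuation relations at large scales in three-dimensional hydrodynamic turbulence}, arXiv:2311.14440.
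\bibitem{Kohler} E. Kohler and M. Fuchs, \emph{Fluctuation-dissipation relations in isotropic turbulence from Kraichnan's fully resolved DIA closure}, arXiv:2609.15641.
\bibitem{AB19} A. Alexakis and M.-E. Brachet, J. Fluid Mech. \textbf{872}, 594 (2019).
\bibitem{Ding} M. Ding, J.-H. Xie, and J. Wang, arXiv:2308.15292.
\bibitem{Hosking} D. N. Hosking and A. A. Schekochihin, J. Fluid Mech. \textbf{973}, A13 (2023).
\bibitem{FF} G. Falkovich and A. Fouxon, Phys. Rev. Lett. \textbf{94}, 214502 (2005).
\bibitem{CS} A. Celani and A. Seminara, Phys. Rev. Lett. \textbf{94}, 214503 (2005).
\bibitem{ABFP} A. Alexakis, M. E. Brachet, S. Fauve, and F. P\'etr\'elis, \emph{Dynamical and statistical properties of large scales in turbulence}, arXiv:2609.28173.
\bibitem{CCV} N. Cocciaglia, M. Cencini, and A. Vulpiani, \emph{Non-equilibrium statistical mechanics of the turbulent energy cascade: irreversibility and response functions}, arXiv:2310.07470.
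\bibitem{Sabra} V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia, and D. Vandembroucq, Phys. Rev. E \textbf{58}, 1811 (1998).
\bibitem{Lucente24} D. Lucente \emph{et al.}, \emph{Conceptual and practical approaches for investigating irreversible processes}, arXiv:2410.15925.
\bibitem{CL} N. Cocciaglia and D. Lucente, \emph{Detecting time-irreversibility in multiscale systems: correlation and response functions in the Lorenz96 model}, arXiv:2411.07005.
\bibitem{DaCosta} L. Da Costa and G. A. Pavliotis, \emph{The entropy production of stationary diffusions}, arXiv:2212.05125.
\bibitem{Tanogami} T. Tanogami and R. Araki, \emph{Information-thermodynamic bound on information flow in turbulent cascade}, arXiv:2206.11163.
\bibitem{Crisan} D. Crisan, M. Kouritzin, and J. Xiong, Electron. J. Probab. \textbf{14}, 1863 (2009).
\bibitem{MP} J. C. Mattingly and \'E. Pardoux, Commun. Pure Appl. Math. \textbf{59}, 1742 (2006).
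\bibitem{Roldan} \'E. Rold\'an and J. M. R. Parrondo, Phys. Rev. Lett. \textbf{105}, 150607 (2010).
\bibitem{Wyld} H. W. Wyld, Ann. Phys. (N.Y.) \textbf{14}, 143 (1961).
\bibitem{EM} W. E and J. C. Mattingly, Commun. Pure Appl. Math. \textbf{54}, 1386 (2001).
\bibitem{Romito} M. Romito, J. Stat. Phys. \textbf{114}, 155 (2004).
\bibitem{Hormander} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\end{thebibliography}

\end{document}
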